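\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\theoremstyle{definition}
\newtheorem*{qst}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\Str}{\Omega^{\mathrm{String}}}
\newcommand{\Spn}{\Omega^{\mathrm{Spin}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{On $1$-connected projective fourfolds which are homeomorphic but not diffeomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $1$-connected smooth complex projective fourfolds which are homeomorphic but not diffeomorphic. They have ample canonical bundles and the same Chern numbers, and they differ by connected sum with the exotic $8$-sphere. We also prove a conjecture of Crowley and Nagy on the inertia groups of complete intersections.
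\end{abstract}

\section{Introduction}\label{sec:1}

Many $1$-connected algebraic surfaces are homeomorphic without being diffeomorphic, and this happens even among complete intersections \cite{Ebe90}. For $1$-connected threefolds it never happens, by the classification of $1$-connected $6$-manifolds \cite{Zhu01}. This article is about the next dimension. Let $\Sigma^8$ be the exotic $8$-sphere.

\begin{qst}
Can two $1$-connected smooth complex projective fourfolds be homeomorphic but not diffeomorphic? In particular, can $X$ and $X\#\Sigma^8$ be different smooth manifolds which are both projective?
\end{qst}

We have found no example in the literature, and the known results are negative. Products of exotic surfaces give nothing, because homeomorphic $1$-connected surfaces are $h$-cobordant. The manifold $\CP^4\#\Sigma^8$ is not diffeomorphic to $\CP^4$ \cite{Kaw68}, but it is not K\"ahler \cite{Yau77}. Fang and Klaus \cite{FK96} classified $4$-dimensional complete intersections up to connected sum with $\Sigma^8$, which left open whether exotic pairs occur among them. Crowley and Nagy \cite{CN25} proved that they do not. Shen \cite{She26} has recently extended the classification of Crowley and Nagy to dimensions $5$ and $6$.

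We show that the answer is nevertheless yes.

\begin{thm}\label{thm:main}
There are infinitely many pairs $X,X'$ of $1$-connected smooth complex projective fourfolds, of unbounded Euler characteristic, such that:
\begin{enumerate}
  \item $X$ and $X'$ have ample canonical bundles, $b_2=2$, and the same Chern numbers;
  \item $X'$ is diffeomorphic to $X\#\Sigma^8$, hence homeomorphic to $X$;
  \item $X'$ is not diffeomorphic to $X$.
\end{enumerate}
\end{thm}

The examples are explicit. They are iterated cyclic covers of complete intersections in $\CP^2\times\CP^5$.

\begin{cor}\label{thm:cor}
\begin{enumerate}
  \item There are infinitely many closed $1$-connected topological $8$-manifolds which have exactly two smooth structures up to diffeomorphism, both carrying projective K\"ahler--Einstein structures.
  \item In every complex dimension $n\geq 4$ there are projective manifolds (not $1$-connected if $n>4$) which are homeomorphic but not diffeomorphic.
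\end{enumerate}
\end{cor}

The method comes from Wang's classification of $1$-connected $8$-manifolds with the homology of $S^3\times S^5$ \cite{Wan18}. Building on Levine \cite{Lev69} and Frank \cite{Fra68}, Wang decides when $\Sigma^8$ is absorbed by computing how the diffeomorphisms of $S^3\times S^4$ act on one another through Milnor's plumbing pairing. We use the computation that makes $SU(3)$ absorb $\Sigma^8$ to prove a divisibility theorem two dimensions higher. Write $\lambda$ for the characteristic class of spin bundles with $2\lambda=p_1$.

\begin{thm}\label{thm:div}
Let $N$ be a closed smooth spin $10$-manifold and $y\in H^2(N;\Z)$. If $\lambda(N)=ky^2$ with $k\equiv 2 \pmod 4$, then $\langle y^5,[N]\rangle$ is divisible by $8$.
\end{thm}

Our fourfolds are divisors in fivefolds $Z$ and $Z'$. A diffeomorphism $X\cong X'$ would let us glue the two complements along a circle bundle, and the result would contradict Theorem \ref{thm:div}. The use of a circle bundle and of the element $\eta[\Sigma^8]\in\Str_9$ is due to Crowley and Nagy \cite[Section 3]{CN25}, who used them to rule out exotic pairs. The homeomorphism is obtained by modified surgery \cite{Kre99}, as in \cite{FK96}.

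Wang's other absorbing manifold settles the two remaining cases of \cite[Conjecture 1.15]{CN25}.

\begin{thm}\label{thm:CN}
Let $X$ be a $4$-dimensional complete intersection in a projective space, with hyperplane class $x$ and $p_1(X)=nx^2$. Suppose that $n\equiv 1\pmod 4$. Then $X\#\Sigma^8$ is orientation-preservingly diffeomorphic to $X$ if and only if $n\equiv 1\pmod 8$.
\end{thm}

Here $n=5$ for $\CP^4$; the sign convention in \cite{CN25} is the opposite one.

Section \ref{sec:2} fixes notation and recalls known results. Theorem \ref{thm:div} is proved in Section \ref{sec:3}. The fourfolds are constructed in Section \ref{sec:4} and compared in Sections \ref{sec:5} and \ref{sec:6}. Section \ref{sec:7} contains the proof of Theorem \ref{thm:CN}.

\section{Preliminaries}\label{sec:2}

Cohomology has integer coefficients unless stated otherwise. For $\ell\in H^2$, let $L_\ell$ be the complex line bundle with first Chern class $\ell$. A spin bundle admits a string structure if and only if $\lambda=0$, and then $H^3$ acts transitively on the string structures refining a given spin structure. Let $\eta$ and $\nu$ be the stable Hopf maps.

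\begin{lem}[\cite{Gia71,BR21}; see also \cite{CN25}]\label{thm:string}
\begin{enumerate}
  \item For $q=0,\dots,7$ the groups $\Str_q$ are
  \[
  \Z,\quad \Z_2\{\eta\},\quad \Z_2\{\eta^2\},\quad \Z_{24}\{\nu\},\quad 0,\quad 0,\quad \Z_2\{\nu^2\},\quad 0,
  \]
  and $\eta^3=12\nu$.
  \item The kernel of the signature on $\Str_8$ is $\Z_2\{[\Sigma^8]\}$.
  \item $\eta[\Sigma^8]\neq 0$ in $\Str_9$.
\end{enumerate}
\end{lem}

The last item is the nonvanishing of $\eta\epsilon$ in $\pi_9\mathit{tmf}$.

Let $\theta$ be a virtual oriented bundle over a connected space $B$. We write $\Omega_n(B;\theta)$ for the bordism group of closed $n$-manifolds $M$ with a map $f:M\to B$ and a string structure on $TM-f^*\theta$. It is the string homology of the Thom spectrum of $-\theta$, normalized so that the Thom class $U$ has degree $0$. There is an Atiyah--Hirzebruch spectral sequence
\begin{equation}\label{eq:ahss}
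E^2_{p,q}=H_p(B;\Str_q)\Longrightarrow \Omega_{p+q}(B;\theta),
\end{equation}
which is a module over $\Str_*$. With the constant map, $\Sigma^8$ defines a class in $\Omega_8(B;\theta)$, and $[M\#\Sigma^8]=[M]+[\Sigma^8]$.

Put $K=\CP^\infty\times\CP^\infty$, with $H^*(K)=\Z[x,y]$. We need the following case of Kreck's cancellation theorem, for the normal $3$-type $K\times B\mathrm{String}$.

\begin{thm}[{\cite[Corollary 4]{Kre99}}]\label{thm:kreck}
Let $M$ and $M'$ represent the same element of $\Omega_8(K;\theta)$, with $4$-connected maps to $K$. Suppose that they have the same Euler characteristic and that both have $S^4\times S^4$ as a connected summand. Then they are diffeomorphic.
\end{thm}

Let $Y$ be a smooth projective variety, $L$ an ample line bundle, and $s$ a section of $L^m$ with smooth zero divisor $D$. The associated cyclic cover is $\tilde Y=\{v\in L\mid v^m=s\}$. It is smooth and projective, and it has degree $m$ over $Y$. The next lemma is standard.

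\begin{lem}\label{thm:cover}
\begin{enumerate}
  \item $T\tilde Y\oplus L^m\cong TY\oplus L$ as complex vector bundles on $\tilde Y$.
  \item If $\dim_{\mathbb C}Y=4$, then $\pi_i(\tilde Y)\to\pi_i(Y)$ is an isomorphism for $i\leq 3$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item holds because $\tilde Y$ is the transverse zero set of a section of $L^m$ on the total space of $L$.

For the second, $Y-D$ is affine. By Morse theory \cite{AF59}, $Y$ is obtained from a tubular neighbourhood $V$ of $D$ by attaching handles of index at least $4$. The preimage $\tilde V$ maps to $V$ by a homotopy equivalence, and $\tilde Y$ is obtained from $\tilde V$ by attaching all lifts of these handles. So both spaces have the homotopy groups of $V$ in degrees $\leq 2$. In degree $3$ both have the quotient of $\pi_3(V)$ by the attaching maps of the $4$-handles.
\end{proof}

\section{Plumbings and spin $10$-manifolds}\label{sec:3}

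For $\alpha\in\pi_4(SO(4))$ and $\beta'\in\pi_3(SO(5))$, let $W(\alpha,\beta')$ be the plumbing of the $D^4$-bundle over $S^5$ and the $D^5$-bundle over $S^4$ with these clutching maps. Its boundary is a homotopy sphere $T(\alpha,\beta')\in\Theta_8$. This is Milnor's pairing \cite{Mil59}. It is not additive in the second variable, and this failure is what we shall use.

We have $\pi_4(SO(4))=\Z_2\{\alpha_1\}\oplus\Z_2\{\alpha_2\}$, where $\alpha_1$ comes from $Sp(1)$ and $\alpha_2$ from $SO(3)$. Let $\beta$ be the generator of $\pi_3(SO(5))$ coming from $Sp(1)$. In \cite{Wan18} these three elements are called $\sigma_*\eta_3$, $i_*b\eta_3$ and $a$.

\begin{prop}[{\cite{Lev69,Fra68}, \cite[Section 4, Propositions 5.4 and 5.5]{Wan18}}]\label{thm:wang}
There is an action $\phi$ of $\pi_3(SO(5))$ on the group $\pi_4(SO(4))$ such that:
\begin{enumerate}
  \item $T(\alpha,\beta'+\beta'')=T(\phi(\beta'')\alpha,\beta')+T(\alpha,\beta'')$;
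  \item $\phi(\beta)\alpha_1=\alpha_1+\alpha_2$ and $\phi(\beta)\alpha_2=\alpha_2$;
  \item $T(\alpha_1,\beta)=S^8$ and $T(\alpha_1+\alpha_2,\beta)=\Sigma^8$.
\end{enumerate}
\end{prop}

\begin{cor}\label{thm:plumb}
If $k\equiv 2\pmod 4$, then $T(\alpha_1,k\beta)=\Sigma^8$.
\end{cor}

\begin{proof}
We have $T(\alpha_1,2\beta)=T(\alpha_1+\alpha_2,\beta)+T(\alpha_1,\beta)=\Sigma^8$. Since $\phi(2\beta)$ is the identity, $j\mapsto T(\alpha_1,2j\beta)$ is a homomorphism $\Z\to\Theta_8\cong\Z_2$.
\end{proof}

Let $\zeta$ be the real $4$-plane bundle underlying the tautological bundle of $\HP^\infty$. Then $u=\lambda(\zeta)$ generates $H^4(\HP^\infty)$.

\begin{lem}\label{thm:dies}
If $k\equiv 2\pmod 4$, then $[\Sigma^8]=0$ in $\Omega_8(\HP^\infty;k\zeta)$.
\end{lem}

\begin{proof}
Let $W=W(\alpha_1,\pm k\beta)$. Then $W\simeq S^4\vee S^5$, and $\partial W=\Sigma^8$ by Corollary \ref{thm:plumb}. The normal bundle of the core $S^5$ has structure group $Sp(1)$. So the Pontryagin--Thom construction gives a map
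\[
g:W\to MSp(1)\simeq\HP^\infty
\]
which is constant on $\partial W$. The two cores meet once, so $g^*u$ generates $H^4(W)$.

The element $\beta$ stabilizes to a generator of $\pi_3(SO)$, so $\lambda(W)$ is $k$ times a generator. For one of the two signs we get $\lambda(W)=k\,g^*u$, and then $TW-k\,g^*\zeta$ has a string structure. It restricts to the unique string structure of $\Sigma^8$.
\end{proof}

\begin{rmk}
Lemma \ref{thm:dies} is a geometric form of Toda's relation $\epsilon\in\langle\eta,2\nu,\nu\rangle$ \cite{Tod62}. It refines the vanishing result behind the inertia groups of $3$-connected $8$-manifolds, due to Crowley--Nagy and Senger--Zhang (see \cite{SZ22,Nag24}). The mod $2$ index of an adjoint bundle on a spin $10$-manifold, used below, also appears in \cite{DMW02}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Consider (\ref{eq:ahss}) for $(\HP^\infty,k\zeta)$. Its nonzero columns are $p=0,4,8,\dots$. Let $z$ generate $H_8(\HP^\infty)$.

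Since $\Str_5=0$, the only possible differential into $E_{0,8}$ is $d_8$, from $E_{8,1}=\Z_2\{z\otimes\eta\}$. Lemma \ref{thm:dies} forces $d_8(z\otimes\eta)=[\Sigma^8]$. Multiplying by $\eta$, we get
\[
d_8(z\otimes\eta^2)=\eta[\Sigma^8]\in E^8_{0,9}=\Str_9/d_4(E_{4,6}).
\]
The $4$-cell of the Thom spectrum is attached by $\pm k\nu$. As $k$ is even and $\Str_6=\Z_2$, we have $d_4(E_{4,6})=0$. By Lemma \ref{thm:string}, $z\otimes\eta^2$ therefore supports a nonzero differential, and $E^\infty_{8,2}=0$. It follows that every element of $\Omega_{10}(\HP^\infty;k\zeta)$ is represented by a manifold mapping into $\HP^1=S^4$.

Now let $g:N\to\HP^\infty$ classify the $SU(2)$-bundle $L_y\oplus L_{-y}$. Then $g^*u=y^2$, so $TN-k\,g^*\zeta$ has a string structure. Hence the spin bordism class of $(N,g)$ lies in the image of
\[
\Spn_{10}(S^4)=\Spn_{10}\oplus\Spn_6=\Spn_{10}.
\]
In other words, $(N,g)$ is spin bordant to a manifold with a constant map.

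Let $\ad$ be the adjoint $3$-plane bundle over $\HP^\infty$. We conclude that the pairing of $g^*\ad-3$ with the $KO$-fundamental class of $N$ is zero in $KO_{10}(\mathrm{pt})=\Z_2$. But $g^*\ad-3$ is the realification of $L_{2y}-1$, and realification $KU_{10}(\mathrm{pt})\to KO_{10}(\mathrm{pt})$ is onto. So the complex Dirac index $\ind(L_{2y}-1)$ is even. Also $\ind(1)=0$, since $4\nmid\dim N$. Hence $\ind(L_{2y})$ is even.

Finally $\hat A(N)=1-\lambda/12+\hat A_2$, so the index theorem gives
\[
\ind(L_{2y})-2\ind(L_y)=\Big\langle \frac{y^5}{4}-\frac{\lambda y^3}{12},[N]\Big\rangle=\frac{3-k}{12}\,\langle y^5,[N]\rangle .
\]
The left side is even and $3-k$ is odd. Thus $8$ divides $\langle y^5,[N]\rangle$.
\end{proof}

\section{The construction of the fourfolds}\label{sec:4}

We also write $x,y$ for the hyperplane classes of $\CP^3\times\CP^5$ and for their pullbacks. Let $Z_0$ and $Z_0'$ be the intersections of three general divisors in $\CP^3\times\CP^5$, with classes
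\begin{align*}
Z_0&:\quad x+4y,\quad 14x+y,\quad 10x+y;\\
Z_0'&:\quad 65x+4y,\quad 4x+y,\quad 4x+y.
\end{align*}
Their transverse intersections with $\CP^2\times\CP^5$ are fourfolds $X_0$ and $X_0'$. The products of the three classes are
\begin{equation}\label{eq:prod}
\begin{aligned}
&4y^3+97xy^2+584x^2y+140x^3 &&\text{for } Z_0,\\
&4y^3+97xy^2+584x^2y+1040x^3 &&\text{for } Z_0'.
\end{aligned}
\end{equation}
The last coefficient is seen by the fivefolds but not by the fourfolds.

We now equalize the characteristic classes by taking covers. Matching power sums for this purpose goes back to Libgober and Wood \cite{LW82}. Let $\ell=ax+by$ with $a,b\geq 1$. An \emph{$(m,\ell)$-cover} replaces the fivefold by the cyclic cover associated with a general section of $L_\ell^m$, and the fourfold by its preimage. The bundle $L_\ell$ is ample and globally generated at each stage, because the fivefold is finite over $\CP^3\times\CP^5$. By Bertini's theorem the branch divisor is smooth and transverse to the fourfold. So the new fourfold is a cyclic cover of the old one, and it is again the transverse preimage of $\CP^2\times\CP^5$.

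Consider the following table of integers $n_a$. Its last two columns are $e=\sum_a an_a$ and $g=\sum_a a^2n_a$.
\[
\begin{array}{cc|rrr|rr}
m&b&n_1&n_2&n_3&e&g\\ \hline
3&1&302&-630&328&26&734\\
3&2&-251&520&-269&-18&-592\\
3&3&16&-62&46&30&182\\
3&4&20&-32&12&-8&0\\
5&2&36&-69&33&-3&57
\end{array}
\]
For each entry $n_a>0$, apply $n_a$ successive $(m,ax+by)$-covers to $(Z_0,X_0)$. For each entry $n_a<0$, apply $|n_a|$ such covers to $(Z_0',X_0')$. The order does not matter for what follows. Finally, apply one $(r,x+y)$-cover to both pairs, where $r$ is a sufficiently large odd integer. Call the results $(Z,X)$ and $(Z',X')$.

In each row $n_1+n_2+n_3=0$. So the two towers have the same odd degree, namely $d=3^{1244}\,5^{69}\,r$.

Define a virtual complex bundle over $K$ by
\[
\theta=3L_x+6L_y-L_{x+4y}-L_{14x+y}-L_{10x+y}+\sum(L_\ell-L_{m\ell}),
\]
where the sum runs over the covers applied to $X_0$. Define $\theta'$ from $X_0'$ in the same way. By Lemma \ref{thm:cover}, $TX$ and $TZ$ are stably the pullbacks of $\theta$ and $\theta+L_x$. The same holds with primes.

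\begin{prop}\label{thm:data}
\begin{enumerate}
  \item The maps $X\to K$ and $X'\to K$ given by $(x,y)$ are $4$-connected.
  \item On both $X$ and $X'$,
  \[
  x^4=x^3y=0,\qquad x^2y^2=4d,\qquad xy^3=97d,\qquad y^4=584d.
  \]
  Moreover $\langle y^5,[Z]\rangle=140d$ and $\langle y^5,[Z']\rangle=1040d$.
  \item $\theta$ and $\theta'$ are spin, and $\lambda(\theta)=\lambda(\theta')\equiv x^2+2y^2\pmod 4$.
  \item $X$ and $X'$ have the same Chern numbers and ample canonical bundles.
  \item The signature of $X$ is positive, and $b_4^\pm(X)\to\infty$ as $r\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Item 1 follows from the Lefschetz hyperplane theorem and Lemma \ref{thm:cover}. Item 2 follows from (\ref{eq:prod}).

For items 3 and 4, let $s_j=j!\,ch_j$, so that $s_j(L_\ell)=\ell^j$. For $j\geq 1$ the coefficient of $y^j$ in $s_j(\theta)-s_j(\theta')$ is zero, so we may write
\[
s_j(\theta)-s_j(\theta')\equiv jA_j\,xy^{j-1}+\binom j2B_j\,x^2y^{j-2}\pmod{x^3}.
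\]
The six initial divisors contribute $16(4^j-1)$ to $A_j$ and $264(4^j-1)$ to $B_j$. A row of the table contributes $-(m^j-1)eb^{j-1}$ to $A_j$ and $-(m^j-1)gb^{j-2}$ to $B_j$. The last cover contributes nothing. Adding the four rows with $m=3$ together, we find
\begin{align*}
A_1&=48-2\cdot30+4\cdot3=0,\\
A_2&=240-8\cdot48+24\cdot6=0,\\
A_3&=1008-26\cdot96+124\cdot12=0,\\
A_4&=4080-80\cdot180+624\cdot24=4656,\\
B_2&=3960-8\cdot324-24\cdot57=0,\\
B_3&=16632-26\cdot96-124\cdot114=0,\\
B_4&=67320-80\cdot4-624\cdot228=-75272.
\end{align*}
Thus $s_1$ and $s_2$ agree in $H^*(K)$, and $s_3$ agrees modulo $x^3$. The difference of the classes $s_4$ is $4656\,(4xy^3-97x^2y^2)$ modulo $x^3$, and this evaluates to zero by item 2. Since $x^3=0$ on $X$ and $X'$, their Chern numbers agree.

Before the covers are taken, $c_1(\theta)=-22x$ and $\lambda(\theta)=s_2/2=-147x^2-28xy-6y^2$. An $(m,\ell)$-cover adds $(1-m)\ell$ to $c_1$ and $\frac12(1-m^2)\ell^2$ to $\lambda$. As $m$ is odd, $c_1$ stays even and $\lambda$ is unchanged modulo $4$. Both coefficients of $-c_1$ end up positive, so the canonical bundles are ample.

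For item 5, put $h=x+y$. The last cover multiplies the total Chern class by $(1+h)/(1+rh)$, the $L$-class by $\tanh(rh)/(r\tanh h)$, and the fundamental class by $r$. Hence the Euler characteristic and the signature are polynomials in $r$ with leading terms $cr^5$ and $\frac{2}{15}cr^5$. Here $c>0$ is the value of $h^4$ before the last cover. By item 1 and Poincar\'e duality, the Euler characteristic is $6+b_4$. The claim follows.
\end{proof}

By item 1, the cohomology of $X$ and $X'$ is torsion free and concentrated in even degrees. Moreover $H^2=\Z\{x,y\}$, and $x^2,xy,y^2$ form a basis of a direct summand of $H^4$.

\section{The comparison of topological types}\label{sec:5}

By Proposition \ref{thm:data}, $\theta'-\theta$ is spin with $\lambda=0$. So both $X$ and $X'$ represent elements of $\Omega_8(K;\theta)$.

\begin{lem}\label{thm:bord}
$[X']-[X]$ is either $0$ or $[\Sigma^8]$ in $\Omega_8(K;\theta)$.
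\end{lem}

\begin{proof}
In (\ref{eq:ahss}), the nonzero terms of total degree $8$ are $E_{8,0}$, $E_{6,2}$, $E_{2,6}$ and $E_{0,8}$. We show that the middle two die. Note that $Sq^2U=0$ and $Sq^4U=x^2U$, because $w_2(\theta)=0$ and $w_4(\theta)\equiv\lambda(\theta)\equiv x^2 \pmod 2$.

The differentials $d_2:E_{8,1}\to E_{6,2}\to E_{4,3}$ are given by the dual of $Sq^2$ together with multiplication by $\eta$. Multiplication by $\eta$ is injective on $\Str_1$ and $\Str_2$, and $H_*(K)$ is free. So $E^3_{6,2}$ is dual to the homology of $Sq^2$ on $\Z_2[x,y]$ in degree $6$. On $\Z_2[x]$ we have $Sq^2x^i=ix^{i+1}$, so the homology is concentrated in degree $0$. The K\"unneth formula gives the same for $\Z_2[x,y]$. Hence $E^3_{6,2}=0$.

Since $\Str_4=\Str_5=0$, every element of $E^2_{6,3}$ survives to $E^4$, and $d_4:E^4_{6,3}\to E^4_{2,6}$ is induced by the $k$-invariant linking $\Str_3$ to $\Str_6$. On reductions of integral classes, this $k$-invariant is an element of $H^4(H\Z;\Z_2)=\Z_2\{Sq^4\}$. It is nonzero because $\nu^2\neq0$. The Thom spectrum has only even cells, so $Sq^4$ agrees with its conjugate there. Therefore, on classes $z\otimes\nu$, the differential $d_4$ is dual to
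\[
Sq^4:H^2(K;\Z_2)U\to H^6(K;\Z_2)U,\qquad vU\mapsto x^2vU.
\]
This map is injective, so $d_4$ is onto and $E^5_{2,6}=0$.

By Proposition \ref{thm:data}, $[X']-[X]$ has zero image in $H_8(K)$. By what we have just shown, it comes from an element of $\Str_8$. That element has signature zero, since $X$ and $X'$ have the same Chern numbers. Lemma \ref{thm:string} finishes the proof.
\end{proof}

\begin{lem}\label{thm:split}
For $r$ large, $X$ and $X'$ have $S^4\times S^4$ as a connected summand.
\end{lem}

\begin{proof}
We argue for $X$; the other case is the same. Let $A\subset H^4(X)$ be the summand spanned by $x^2,xy,y^2$. The intersection form on $A$ has determinant $-(4d)^3\neq 0$. So $A^\perp$ is nondegenerate, and its discriminant group, which is isomorphic to that of $A$, is generated by three elements. The lattice $A^\perp$ is even, because the Wu class $v_4(X)$ is $x^2$. For $r$ large it is indefinite of rank at least $6$.

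By \cite[Corollary 1.13.5]{Nik80}, an indefinite even nondegenerate lattice splits off a hyperbolic plane if its rank exceeds the number of generators of its discriminant group by at least $3$. So $A^\perp$ contains a hyperbolic plane.

Under Poincar\'e duality, $A^\perp$ is the kernel of $H_4(X)\to H_4(K)$. This kernel consists of spherical classes, by the relative Hurewicz theorem. By the Whitney trick, the hyperbolic plane is represented by two embedded $4$-spheres meeting transversely in one point. Their normal bundles are stably trivial, because $TX$ is stably pulled back from $K$ and $\pi_4(K)=0$. They have Euler number zero, so they are trivial. A regular neighbourhood of the two spheres is thus a punctured $S^4\times S^4$.
\end{proof}

\begin{cor}\label{thm:homeo}
$X'$ is diffeomorphic to $X$ or to $X\#\Sigma^8$.
\end{cor}

\begin{proof}
The Euler characteristics agree by Proposition \ref{thm:data}. Apply Lemmas \ref{thm:bord} and \ref{thm:split} and Theorem \ref{thm:kreck}.
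\end{proof}

\section{The comparison of smooth types}\label{sec:6}

\begin{lem}\label{thm:aut}
Any homeomorphism $f:X\to X'$ preserves orientations and satisfies $f^*(x,y)=\pm(x,y)$.
\end{lem}

\begin{proof}
Both signatures are positive, so $f$ preserves orientations. Hence $f^*$ is an automorphism of $\Z\{x,y\}$ preserving the quartic form
\[
(sx+ty)^4=4d\,t^2(6s^2+97st+146t^2).
\]
The quadratic factor has distinct roots and is prime to $t$. So $t$ is the only repeated factor, and $f^*x=\pm x$.

After multiplying $f^*$ by a sign, we have $f^*x=x$ and $f^*y=\varepsilon y+cx$, with $\varepsilon=\pm1$ and $c\in\Z$. Evaluating $xy^3$ gives $97\varepsilon+12c=97$. The only solution is $\varepsilon=1$, $c=0$.
\end{proof}

\begin{prop}\label{thm:nodiff}
$X$ and $X'$ are not diffeomorphic.
\end{prop}

\begin{proof}
Suppose that $f:X\to X'$ is a diffeomorphism. If $f^*(x,y)=-(x,y)$, reverse the orientation of $Z'$ and rename $(-x,-y)$ as $(x,y)$ on $Z'$. This leaves unchanged the number $\langle y^5,[Z']\rangle$ and the formula for $\lambda(\theta')$, and the oriented normal bundle of $X'$ still has Euler class $x$. So by Lemma \ref{thm:aut} we may assume that $f^*(x,y)=(x,y)$.

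Then $f$ lifts to an orientation-preserving diffeomorphism $V\to V'$ between closed tubular neighbourhoods of $X\subset Z$ and $X'\subset Z'$. Let $C$ and $C'$ be the closures of their complements. Gluing along the circle bundle $S=\partial V$, we obtain a closed oriented smooth $10$-manifold
\[
N=C\cup_S(-C').
\]
The two classes $y$ agree on $V$, so they extend to a class $y$ on the space $Z\cup_VZ'$, which contains $N$. In the homology of this space, $[N]=[Z]-[Z']$. Hence
\begin{equation}\label{eq:y5}
\langle y^5,[N]\rangle=140d-1040d=-900d\equiv 4\pmod 8.
\end{equation}

The bundle $L_x$ is trivial on $C$, since it has a section vanishing exactly on $X$. Thus $TC$ is stably pulled back from the restriction of $\theta$ to the second factor of $K$. The same holds for $C'$ and $\theta'$. So $C$ and $C'$ are spin, and both have $\lambda=ky^2$, where $k$ is the coefficient of $y^2$ in $\lambda(\theta)=\lambda(\theta')$. By Proposition \ref{thm:data}, $k\equiv 2\pmod 4$.

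The manifold $S$ is $1$-connected, since $x$ is primitive. So the spin structures on $C$ and $C'$ glue to one on $N$. We have $H^3(X)=0$, and multiplication by $x$ is injective on $H^2(X)$. The Gysin sequence therefore gives $H^3(S)=0$. By the Mayer--Vietoris sequence, $H^4(N)\to H^4(C)\oplus H^4(C')$ is injective. Hence $\lambda(N)=ky^2$, and (\ref{eq:y5}) contradicts Theorem \ref{thm:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Proposition \ref{thm:data}, Corollary \ref{thm:homeo} and Proposition \ref{thm:nodiff}, and let $r$ run through the large odd integers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thm:cor}]
In degrees $\leq 8$, the nonzero homotopy groups of $TOP/O$ are $\pi_3=\Z_2$, $\pi_7=\Z_{28}$ and $\pi_8=\Z_2$. The odd cohomology of $X$ vanishes with any coefficients. By smoothing theory \cite{KS77}, $X$ therefore has at most two smooth structures, and they are given by $X$ and $X'$. Both are K\"ahler--Einstein by the theorem of Aubin and Yau (see \cite{Yau77}).

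For the second item, multiply $X$ and $X'$ by an abelian variety. Suppose that $X\times T^j\cong X'\times T^j$ with $j\geq1$. After composing with an automorphism of $T^j$, the diffeomorphism induces the identity on $\pi_1$. Passing to an infinite cyclic cover shows that $X\times T^{j-1}$ and $X'\times T^{j-1}$ are $h$-cobordant. They are diffeomorphic because $Wh(\Z^{j-1})=0$. Induction gives $X\cong X'$, a contradiction.
\end{proof}

\section{Further discussions}\label{sec:7}

We turn to the conjecture of Crowley and Nagy. Put $G(n)=\Omega_8(\CP^\infty;nL_x)$. Let $X$ be as in Theorem \ref{thm:CN}. The condition $n\equiv1\pmod4$ says that the Wu classes $v_2$ and $v_4$ of $X$ are both nonzero, which is the case left open in \cite{CN25}. The bundle $TX-nL_x$ has a unique string structure, and $G(n)$ is the bordism group of the normal $3$-type of $X$.

\begin{lem}\label{thm:crit}
$X\#\Sigma^8$ is orientation-preservingly diffeomorphic to $X$ if and only if $[\Sigma^8]=0$ in $G(n)$.
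\end{lem}

\begin{proof}
The ``if'' part is \cite[Proposition 1.9, Remark 1.10]{CN25}. The excluded multidegrees $\{2\}$ and $\{2,2\}$ have $n=2$ and $n=-1$, so they do not occur here.

Conversely, complex conjugation gives an orientation-preserving diffeomorphism of $X$ sending $x$ to $-x$ \cite[proof of Proposition 2.10]{CN25}. So a diffeomorphism $X\#\Sigma^8\to X$ may be assumed to preserve $x$. By uniqueness of the string structure, $[X]+[\Sigma^8]=[X]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CN}]
Suppose first that $n\equiv1\pmod 8$, and write $n=5+4j$ with $j$ odd. Let $M_{1,0}$ be the total space of the nontrivial $S^3$-bundle over $S^5$ with a section. We use two results of Wang.
\begin{itemize}
  \item $M_{1,0}\#\Sigma^8\cong M_{1,0}$ \cite[Corollary 1.2]{Wan18}.
  \item Let $\xi$ be the $4$-plane bundle over $\CP^2$ with $w_2=x$, $p_1=(1+4j)x^2$ and Euler class zero. For $j$ odd, the sphere bundle of its pullback to $S^5$ is $M_{1,0}$ \cite[Corollary 6.2]{Wan18}.
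\end{itemize}
Let $W$ be the sphere bundle of $\xi$ over $\CP^3-\operatorname{int}D^6\simeq\CP^2$. Then $\partial W=M_{1,0}$. Stably $TW\cong 4L_x\oplus\xi$, so $TW-nL_x$ has a string structure. Since the Euler class vanishes, $H^3(W)\to H^3(\partial W)$ is an isomorphism, and every string structure on $\partial W$ extends over $W$. Thus $M_{1,0}$ represents zero in $G(n)$, with either orientation and any string structure. The same is then true of $M_{1,0}\#\Sigma^8$. Hence $[\Sigma^8]=0$ in $G(n)$.

Now suppose that $n\equiv5\pmod8$. As $n$ is odd, $Sq^2(x^4U)=x^5U$. So in the Thom spectrum, the $10$-cell is attached to the $8$-cell by $\eta$. The quotient by the $6$-skeleton therefore has no string homology in degree $9$, and
\[
\Omega_8(\CP^3;nL_x)\to G(n)
\]
is injective. The bundle $L_x$ has $J$-order $24$ on $\CP^3$ \cite{AW65}. Hence the $2$-local Thom spectrum over $\CP^3$, together with its bottom cell, depends only on $n$ modulo $8$. It follows that $[\Sigma^8]$ vanishes in $G(n)$ if and only if it vanishes in $G(5)$. It does not vanish in $G(5)$, by Lemma \ref{thm:crit} and the fact that $\CP^4\#\Sigma^8\not\cong\CP^4$ \cite{Kaw68}.

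In both cases Lemma \ref{thm:crit} gives the result.
\end{proof}

\begin{rmk}
Our fourfolds are of general type, and we have made no attempt to keep $d$ small. We do not know whether exotic pairs exist among Fano or Calabi--Yau fourfolds, or among fourfolds with $b_2=1$.
\end{rmk}

\end{document}
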